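\documentclass[11pt,leqno,twoside]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Homogeneous Separated Nets that are not BiLipschitz to the Integer Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\minus}{\smallsetminus}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\X}{{\mathbb{X}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
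\maketitle

\begin{abstract}
For every $d\ge2$ we construct a repetitive separated net in $\R^d$ which is not biLipschitz to $\Z^d$, although each of its points can be sent to any other by a uniformly biLipschitz bijection of the net. These bijections are asymptotically translations, and such nets represent continuum many biLipschitz classes. We also prove that a minimal space of nets contains either one or continuum many biLipschitz classes, and that it contains one exactly when its nets are homogeneous in this sense. Thus a minimal space can consist of a single biLipschitz class other than that of the lattice. This answers a question of Smilansky and Solomon, who showed that nothing of the kind happens for bounded displacement.
\end{abstract}

\section{Introduction}

\begin{Definition}
A subset $Y$ of $\R^d$ is a \emph{separated net}, or simply a \emph{net}, if the distances between its points are bounded from below and the distance to $Y$ is a bounded function on $\R^d$. A bijection $f$ between two nets is \emph{$L$-biLipschitz} if both $f$ and $f^{-1}$ are $L$-Lipschitz. It is a \emph{bounded displacement} if $\abs{f(y)-y}$ is bounded.
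\end{Definition}

\begin{definition}
A net $Y$ is \emph{homogeneous} if there is an $L$ such that for all $x,y\in Y$ some $L$-biLipschitz bijection $Y\to Y$ sends $x$ to $y$.
\end{definition}

Gromov \cite{Gr93} asked whether all nets in $\R^d$ are biLipschitz to $\Z^d$. Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found counterexamples, and there are in fact continuum many biLipschitz classes \cite{Mag11}. Since then the problem has been to understand what distinguishes the class of the lattice. Solomon \cite{S11} proved that it contains the nets of primitive substitution tilings of the plane, and Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} proved that it contains all linearly repetitive nets. Both proofs verify the discrepancy condition of \cite{BK02}. On the other hand, it misses some repetitive nets \cite{CN16,BD25} and some cut-and-project sets \cite{H26}. See \cite{SS26} for a recent survey.

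For bounded displacement the class of the lattice is well understood. Laczkovich \cite{L92} characterized it by discrepancy, and it is also characterized by symmetry. Namely, Smilansky and Solomon \cite{SS22} proved that a minimal space of nets either consists of bounded displacements of a lattice, or contains continuum many bounded displacement classes; see also \cite{FGS22}. So if all the nets of a minimal space are equivalent to each other, then they are equivalent to a lattice. In \cite[\S1]{SS22} they ask whether their theorem holds for biLipschitz equivalence as well. Our first theorem is a soft one. It shows that the question is really about homogeneous nets.

\begin{thm}\label{main1}
Let $\X$ be a minimal space of nets in $\R^d$. Then either all the nets in $\X$ are homogeneous and biLipschitz to each other, or none of them is homogeneous and they represent $2^{\aleph_0}$ biLipschitz classes.
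\end{thm}

Every net that is biLipschitz to $\Z^d$ is homogeneous. A positive answer to the question would give the converse, and with it an intrinsic description of the nets that are biLipschitz to $\Z^d$. Our main result is that the converse fails, even for a much stronger form of homogeneity.

\begin{thm}\label{main2}
For every $d\ge2$ there are a nondecreasing function $\Delta$, with $\Delta(r)/r\to0$ as $r\to\infty$, and a family of $2^{\aleph_0}$ repetitive nets $Y\subseteq\Z^d$ with the following properties.
\begin{description}
\item[(a)] No net of the family is biLipschitz to $\Z^d$, or to another net of the family.
\item[(b)] For every $Y$ in the family and all $x,y\in Y$ there is a bijection $f:Y\to Y$ such that $f(x)=y$ and
\begin{equation}\label{almost}
\abs{f(z)-f(z')-(z-z')}\le\Delta(\abs{z-z'})\qquad\mbox{for all }z,z'\in Y.
\end{equation}
In particular $Y$ is homogeneous.
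\end{description}
\end{thm}

\begin{cor}\label{answer}
For every $d\ge2$ there is a minimal space of nets in $\R^d$ whose members are all biLipschitz to each other, and none of which is biLipschitz to $\Z^d$. Hence the theorem of Smilansky and Solomon does not hold for biLipschitz equivalence.
\end{cor}

The ratio $\Delta(r)/r$ cannot decay quickly. By (b), the numbers of points of $Y$ in two cubes of side $s\ge1$ differ by $O((\Delta(Cs)+1)s^{d-1})$. So if $\sum_n2^{-n}\Delta(2^n)$ were finite, $Y$ would be biLipschitz to $\Z^d$ by the criterion of \cite{BK02,ACG13}.

The nets of Theorem \ref{main2} are discretizations of densities that are built in levels, at widely separated scales. Level $j$ forces a biLipschitz map to the lattice to increase its stretch by about $\gamma_j$, where $\sum\gamma_j=\infty$. Nevertheless, every symmetry of the coarser levels can be corrected to respect level $j$ at a much smaller cost $\epsilon_j$, where $\sum\epsilon_j<\infty$. To obtain both properties we first round the symmetries, so that locally they come from a finite list. We then build an obstruction in many small steps inside thin windows. Finally we copy it along the orbit of the windows under the finite list, and omit one step for each move. A symmetry then changes each copy by at most one step.

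The obstruction is a variant of the nested segments construction of Burago and Kleiner \cite{BK98}, arranged so that each step gains an amount linear in its amplitude. The steps are fast oscillations in the manner of Nash \cite{N54}, combined with the flow of Moser \cite{Mo65}. The rounding uses integer flows, as in \cite{MU17}, and the way symmetries are carried from level to level is reminiscent of the constructions of Anosov and Katok \cite{AK70}.

\section{Basic Definitions and Tools}

Throughout, $d\ge2$, and $C$ denotes positive constants that depend only on $d$. We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm and $e_1,\ldots,e_d$ for the standard basis. Boxes are rectangular, in any orientation. For $z\in\Z^d$ put $Q_z=z+[0,1)^d$. For a finite set $E\subseteq\Z^d$, let $Q_E$ be the union of the cubes $Q_z$, $z\in E$, and let $\partial E$ be the set of edges of $\Z^d$ with exactly one endpoint in $E$. The \emph{stretch} of a map $f$ on a segment $\sigma=[x,y]$ is
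\[s_\sigma(f)=\frac{\abs{f(x)-f(y)}}{\abs{x-y}}.\]

\subsection*{Spaces of Nets}
We use the Chabauty topology: $Y_n\to Y$ if $Y$ is the set of limits of sequences $y_n\in Y_n$, and the same holds along every subsequence. The \emph{hull} of a net is the closure of the set of its translates, and it is compact and metrizable. A \emph{minimal space} is a hull in which every translation orbit is dense. A net in $\Z^d$ is \emph{repetitive} if each of its finite patterns reappears with bounded gaps, which is equivalent to minimality of its hull. The orbit closure in $\{0,1\}^{\Z^d}$ of a net in $\Z^d$ always contains a repetitive net.

\begin{lem}\label{limit}
\begin{description}
\item[(a)] Let $Y_n\to Y$ and $Y_n'\to Y'$ be nets with common constants. Let $f_n:Y_n\to Y_n'$ be $L$-biLipschitz bijections, and let $x_n\in Y_n$ be such that $x_n$ and $f_n(x_n)$ are bounded. Then a subsequence of $(f_n)$ converges to an $L$-biLipschitz bijection $Y\to Y'$.
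\item[(b)] If $Y$ is homogeneous then every net in its hull is biLipschitz to $Y$.
\end{description}
\end{lem}

\begin{proof}
Part (a) is the diagonal argument, applied to $f_n$ and to $f_n^{-1}$. For (b), let $Y-t_n\to Y'$. Fix $x\in Y$, choose $y_n\in Y$ at bounded distance from $t_n$, and choose $L$-biLipschitz bijections $f_n$ of $Y$ with $f_n(x)=y_n$. Now apply (a) to $f_n-t_n$.
\end{proof}

\subsection*{Densities}
A \emph{density} is a continuous function $\rho:\R^d\to[\frac12,2]$. Diffeomorphisms are $C^1$ and preserve orientation. We put $F^*\rho=(\rho\circ F)\det DF$, and say that $F$ \emph{preserves} $\rho$ if $F^*\rho=\rho$. We need three elementary lemmas.

\begin{lem}\label{div}
Let $\psi\in C^1(\R^d)$ have integral zero and be supported in a closed box $B$ with edges parallel to the axes. Then $\psi=\sum_i\partial_iV_i$, where the $V_i$ are supported in $B$, and both $V_i$ and $\partial_iV_i$ have $C^1$ norm at most $C_B\norm{\psi}_{C^1}$.
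\end{lem}

\begin{proof}
Fix piecewise polynomial $C^1$ functions $\phi_1,\ldots,\phi_d$ of one variable, with integral one, supported in the edges of $B$. Put
\begin{equation}\label{primitive}
\psi^{(i)}=\phi_1(x_1)\cdots\phi_i(x_i)\int\psi\,dx_1\cdots dx_i,\qquad V_i=\int_{-\infty}^{x_i}(\psi^{(i-1)}-\psi^{(i)})\,dx_i.
\end{equation}
Then $\psi^{(0)}=\psi$ and $\psi^{(d)}=0$, and $\psi^{(i-1)}-\psi^{(i)}$ has integral zero on every line parallel to $e_i$.
\end{proof}

\begin{lem}\label{flow}
Let $m:\Z^d\to\Z$ and $k\in\N$ satisfy $\abs{\sum_{z\in E}m(z)}\le k\cdot\#\partial E$ for all finite $E$. Then there is an antisymmetric function $J$ on pairs of neighbors, with values in $\Z\cap[-k,k]$, such that $\sum_{z'}J(z,z')=m(z)$ for all $z$.
\end{lem}

\begin{proof}
Contract the complement of a large cube to one vertex, apply the integral max-flow min-cut theorem, and pass to a limit. Compare \cite{MU17}.
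\end{proof}

\begin{lem}\label{germ}
Let $y,y'\in\R^d$ and $A\in SL_d(\R)$ satisfy $\abs{y-y'}+\norm{A-\Id}\le\gamma$, with $\gamma$ small in terms of $d$. Then there is a volume preserving diffeomorphism $G$, equal to the identity outside $B(y,1)$ and within $C\gamma$ of it in $C^2$, such that $G(y')=y$ and $DG(y')=A$.
\end{lem}

\begin{proof}
Assume $y=0$. The map $x\mapsto A(x-y')$ is the time one map of a divergence free affine vector field with coefficients $O(\gamma)$. Its components can be written as $\sum_k\partial_kS_{ik}$, where $S$ is an antisymmetric matrix of quadratic polynomials with coefficients $O(\gamma)$. Multiply $S$ by a fixed cutoff function that is supported in $B(0,1)$ and equals $1$ on $B(0,\frac12)$, and take the time one map of the resulting field.
\end{proof}

\subsection*{Definable Maps}
At one point we must know that the fixed point sets of certain maps have null boundary. For this we use the following results. A function is \emph{constructible} if it is a finite sum of products of globally subanalytic functions and logarithms of positive such functions. Semialgebraic functions are constructible. \emph{Definable} means definable in the structure $\R_{\mathrm{an},\exp}$. Constructible functions are definable, and definable maps are closed under composition, inversion, and solving an equation that has a unique solution.

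\begin{thm}\label{definable}
\begin{description}
\item[(a)] (Cluckers and Miller \cite[Theorem 1.3]{CM11}) If $\psi(x,y)$ is constructible and is integrable in $y$ for every $x$, then $\int\psi(x,y)\,dy$ is constructible.
\item[(b)] (van den Dries and Miller \cite{DM94}) The structure $\R_{\mathrm{an},\exp}$ is o-minimal and has analytic cell decomposition. In particular, the boundary of a definable subset of $\R^d$ is a null set, and a definable map on an open subset of $\R^d$ is analytic outside a closed null set.
\end{description}
\end{thm}

\section{Properties of One Level}

Let $\rho_{-1},\rho_0,\rho_1$ be continuous functions on $[0,1]^d$ that equal $1$ on its boundary. We call a density \emph{tiled} by them if its restriction to every cube $Q_z$ is a translate of one of them. This section is devoted to the following proposition, which describes one level of the construction.

\begin{prop}\label{level}
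There are constants $C_1\ge1$ and $\gamma_0>0$, depending only on $d$, for which the following holds. Let $0<\gamma\le\gamma_0$, $M\in\N$ and $K\ge1$, and put $\epsilon=\gamma/M$. Then there are $\eta>0$, a modulus of continuity $\varpi$, functions $\rho_{-1},\rho_0,\rho_1$ as above, and a rule that assigns a tiled density $\omega^\sharp$ to every density $\omega$ with $\abs{\omega-1}\le\eta$, with these properties.
\begin{description}
\item[(a)] $\abs{\omega^\sharp-1}\le C_1\epsilon$, and $\big|\int_{Q_E}(\omega^\sharp-\omega)\big|\le\#\partial E$ for every finite $E\subseteq\Z^d$.
\item[(b)] Let $F$ be a diffeomorphism of $\R^d$ that preserves $\omega$. Assume that $\norm{DF-\Id}\le\kappa\le\frac12$, that $DF$ varies by at most $\eta$ on every ball of radius $10d$, and that $DF(x)$ is a scalar matrix at a given point $x$. Then there is a diffeomorphism $F^\sharp$ that preserves $\omega^\sharp$, such that $F^\sharp(x)=F(x)$, the matrix $DF^\sharp(x)$ is scalar, $DF^\sharp$ has modulus of continuity $\varpi$, and
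\[|F^\sharp-F|\le1,\qquad\|DF^\sharp-\Id\|\le\max\{\kappa+C_1\epsilon,\,C_1\gamma\}.\]
\item[(c)] Let $1\le\Lambda\le K$, and let $f:\R^d\to\R^d$ be a $\Lambda$-Lipschitz map such that $\det Df$ equals a tiled density almost everywhere. Then for every segment $\sigma$ of length at least $1$ there is a segment $\sigma'$ with
\[s_{\sigma'}(f)\ge s_\sigma(f)+\tfrac1{20}\gamma\Lambda^{1-d}.\]
\end{description}
\end{prop}

The point is that $M$ is arbitrary. The gain in (c) is of order $\gamma$, while the additive loss in (b) is only of order $\gamma/M$. We fix $\gamma,M,K$ for the rest of the section and put $q=\lceil1/\epsilon\rceil$ and $\eta=1/q$. The constant $\gamma_0$ is taken small enough in terms of $d$, so $q$ is large.

\subsection*{Rounding a Symmetry}
Let $b(x)=\prod_i30x_i^2(1-x_i)^2$ on $[0,1]^d$ and $b=0$ elsewhere. This is a $C^1$ function with integral one. Put $b_z=b(\cdot-z)$. Given a density $\omega$ with $\abs{\omega-1}\le1/q$, choose $S:\Z^d\to\R$ with $S(z+e_1)-S(z)=q\int_{Q_z}(\omega-1)$, and define
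\[a(z)=\lfloor S(z+e_1)\rfloor-\lfloor S(z)\rfloor\in\{-1,0,1\},\qquad\tilde\omega=1+\frac1q\sum_za(z)b_z.\]
We call $a(z)$ the \emph{type} of $Q_z$. On a cube of type $a$, the density $\tilde\omega$ is a translate of $p_a=1+ab/q$. Summing along lines parallel to $e_1$ gives
\begin{equation}\label{dither}
\Big|\int_{Q_E}(\tilde\omega-\omega)\Big|\le\frac{\#\partial E}{q}\qquad\mbox{for all finite }E\subseteq\Z^d.
\end{equation}

\begin{lem}\label{round}
There is a finite list of definable maps $[0,1]^d\to\R^d$, depending only on $d$ and $q$, with the following property. Let $\abs{\omega-1}\le1/q$, and let $F$ be a diffeomorphism that preserves $\omega$, such that $\norm{DF-\Id}\le\frac12$ and $DF$ varies by at most $1/q$ on every ball of radius $10d$. Then there is a diffeomorphism $\Phi_0$ that preserves $\tilde\omega$, such that
\[\abs{\Phi_0-F}+\norm{D\Phi_0-DF}\le C/q,\]
and such that for every $z\in\Z^d$ the map $\Phi_0(z+\cdot)$ on $[0,1]^d$ differs from a member of the list by an integer vector.
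\end{lem}

\begin{proof}
Let $\beta$ be the tensor product of $d$ centered cubic B-splines, and put $\beta_z=\beta(\cdot-z)$. The function $\beta$ is $C^2$, is supported in $[-2,2]^d$, and is a polynomial with rational coefficients on each unit cube. Moreover $\sum_z\beta_z(x)=1$ and $\sum_zz\beta_z(x)=x$. Let $F_q(z)$ be a point of $q^{-1}\Z^d$ nearest to $F(z)$, and put
\[\hat F=\sum_zF_q(z)\beta_z.\]
On a ball of radius $10d$, the map $F$ is within $C/q$ of an affine map in $C^1$, and the spline reproduces affine maps. Hence $|\hat F-F|$, $\|D\hat F-DF\|$ and $\|D^2\hat F\|$ are at most $C/q$, and $\hat F$ is a diffeomorphism. Also $\det DF=\omega/(\omega\circ F)=1+O(1/q)$.

We decompose the error $\delta=\hat F^*\tilde\omega-\tilde\omega$ as $\sum_z\delta_z$, where
\[\delta_z=\beta_z\cdot(\det D\hat F-1)-\frac{a(z)}qb_z+\frac1q\sum_{z':\ \hat F^{-1}(z')\in Q_z}a(z')\hat F^*b_{z'}.\]
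Each $\delta_z$ is semialgebraic, is supported within distance $C$ of $z$, and has $C^1$ norm at most $C/q$. Put $m(z)=\int\delta_z$. The integral of the first term of $\delta_z$ is a fixed rational polynomial of degree $d$ in the coordinates of the nearby points $F_q(z'')$. The integrals of the other terms are multiples of $1/q$. So $m(z)\in(Nq^d)^{-1}\Z$ for an integer $N=N(d)$.

Let $E$ be finite, put $U=Q_E$, and write $\approx$ for equality up to $C\#\partial E/q$. Then
\[\sum_{z\in E}m(z)\approx\int_U\delta=\int_{\hat F(U)}\tilde\omega-\int_U\tilde\omega\approx\int_{F(U)}\tilde\omega-\int_U\tilde\omega\approx\int_{F(U)}\omega-\int_U\omega=0.\]
In the first step only the $\delta_z$ with $z$ near $\partial U$ contribute to the difference. The second approximation holds because $F^{-1}\circ\hat F$ moves points by at most $C/q$. For the third we use (\ref{dither}) twice, once for $U$ and once for the union of the unit cubes that meet $F(U)$. The boundary of this union has at most $C\#\partial E$ faces, its excess over $F(U)$ has volume at most $C\#\partial E$, and $\abs{\tilde\omega-\omega}\le C/q$.

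By Lemma \ref{flow} there is an antisymmetric $J$, with values in $(Nq^d)^{-1}\Z$ and $\abs{J}\le C/q$, such that $\sum_{z'}J(z,z')=m(z)$. The functions
\[\psi_z=\delta_z-m(z)b_z+\sum_iJ(z,z+e_i)(b_z-b_{z+e_i})\]
have integral zero, and their sum is $\delta$. Apply Lemma \ref{div} to each of them, in a cube of fixed size centered at $z$, and add the results. We get $\delta=\sum_i\partial_iV_i$, where $V_i$ and $\partial_iV_i$ have $C^1$ norm at most $C/q$.

Put $\omega_0=\hat F^*\tilde\omega$ and $\omega_i=\omega_{i-1}-\partial_iV_i$, so that $\omega_d=\tilde\omega$. All the $\omega_i$ are within $C/q$ of $1$ in $C^1$. Define $\tau_i(x)$ by
\begin{equation}\label{tau}
\int_0^{\tau_i(x)}\omega_{i-1}(x+se_i)\,ds=-V_i(x),
\end{equation}
and put $\chi_i(x)=x+\tau_i(x)e_i$. Differentiating (\ref{tau}) shows that $\norm{\tau_i}_{C^1}\le C/q$ and that $\chi_i^*\omega_{i-1}=\omega_i$. So $\Phi_0=\hat F\circ\chi_1\circ\cdots\circ\chi_d$ preserves $\tilde\omega$ and satisfies the stated estimate.

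Let $z^*$ be the integer part of $F_q(z)$. The map $\Phi_0(z+\cdot)-z^*$ on $[0,1]^d$ is determined by the values of $F_q-z^*$, $J$ and $a$ within distance $C$ of $z$, and by the values of $a$ within distance $C$ of $z^*$. There are finitely many possibilities for these data. Finally, by (\ref{primitive}) and Theorem \ref{definable}(a), the functions $V_i$ and $\omega_i$ are constructible on bounded boxes, and so is the integral in (\ref{tau}) as a function of $x$ and of its upper limit. Hence $\tau_i$ and $\Phi_0$ are definable on bounded boxes.
\end{proof}

Let $\Omega=\{-1,0,1\}\times(0,1)^d$ consist of one open cube of each type, and let $\mu$ be the measure on $\Omega$ that equals $p_a\,dx$ on the cube of type $a$. A map $\Phi_0$ of Lemma \ref{round} and a pair $z,z'\in\Z^d$ define a partial map of $\Omega$,
\begin{equation}\label{partial}
(a(z),x)\mapsto(a(z'),\Phi_0(z+x)-z'),
\end{equation}
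on the open set where the right hand side belongs to $\Omega$. As $\omega,F,z,z'$ vary, only finitely many partial maps arise. We call these maps and their inverses \emph{moves}. Moves are definable and preserve $\mu$. A \emph{word} is a composition of at most $4M+1$ moves, taken on its natural domain. The identity is the word of length zero.

\subsection*{Windows}
We say that a family $\mathcal S$ of segments \emph{$(r,\nu)$-represents} a closed box $T$ if it is finite, its members are pairwise disjoint and lie in the interior of $T$, and for every $K$-Lipschitz map $f$ on $T$ and every segment $\sigma'\subseteq T$ of length at least $r$ there is a $\sigma\in\mathcal S$ with $s_\sigma(f)\ge s_{\sigma'}(f)-\nu$.

\begin{lem}\label{windows}
Let $r,\nu>0$. Every closed box is $(r,\nu)$-represented by some family. Moreover, there are a family $\mathcal S$ in $\Omega$ that $(r,\nu)$-represents each of the three cubes, and pairwise disjoint open boxes $W_\sigma\supseteq\sigma$, $\sigma\in\mathcal S$, such that for every word $w$:
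\begin{description}
\item[(a)] Either $W_\sigma$ is disjoint from $\dom w$, or $w$ is defined and smooth on a neighborhood of its closure.
\item[(b)] If $w$ sends a point of $W_\sigma$ into $W_{\sigma'}$, then $\sigma=\sigma'$ and $w$ is the identity on $W_\sigma$.
\end{description}
\end{lem}

\begin{proof}
We prove the second assertion. The first is proved in the same way, with no words. By compactness there are finitely many segments in $\Omega$ that approximate every segment of length at least $r$ in the closed cubes so well that stretches of $K$-Lipschitz maps change by at most $\nu/2$. This remains true if their endpoints are perturbed slightly. Perturb all the endpoints independently, uniformly in small balls, and let $\Sigma$ be the union of the resulting segments.

By Theorem \ref{definable}(b) there is a closed null set $Z\subseteq\Omega$ that contains the boundaries of $\dom w$ and of the fixed point set $\Fix w$, and outside which $w$ is analytic, for every word $w$. Put $D_w=\dom w\minus\Fix w$. Almost surely the segments cross in finitely many points, $\Sigma\cap Z$ has length zero, and so does
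\[\{x\in\Sigma\cap D_w:w(x)\in\Sigma\}\]
for every $w$. The last statement follows from Fubini's theorem. Indeed, condition on the position $x$ of the point that divides one of the segments in a given ratio. The direction of that segment still has an absolutely continuous distribution, so the segment almost surely misses the point $w(x)\ne x$. Each of the other segments is independent of $x$, and misses $w(x)$ almost surely as well.

Choose a compact set $\Gamma\subseteq\Sigma$ that avoids all these sets of length zero, and contains all but a fraction $\nu/(2K)$ of the length of each segment. Since $\Gamma$ misses $Z$, the set $\Gamma\cap D_w$ is compact, and every point of $D_w$ that is close to $\Gamma$ is close to $\Gamma\cap D_w$. The compact set $w(\Gamma\cap D_w)$ is disjoint from $\Gamma$. So $\Gamma$ has an open neighborhood $O$, missing $Z$ and the crossing points, such that $w(O\cap D_w)\cap O=\emptyset$ for every $w$.

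Cover $\Gamma$ by finitely many disjoint subsegments contained in $O$, and let $\mathcal S$ be this cover. By the triangle inequality, each of the original segments contains a member of $\mathcal S$ on which the stretch is smaller by at most $\nu/2$. Choose disjoint open boxes $W_\sigma\supseteq\sigma$ whose closures lie in $O$. These closures are connected and miss $Z$, which gives (a). If $x\in W_\sigma$ and $w(x)\in W_{\sigma'}$ then $w(x)=x$. So $\sigma=\sigma'$, and by connectedness $W_\sigma\subseteq\Fix w$.
\end{proof}

\subsection*{Oscillations}
The next lemma says that a fast oscillation is cheap to create. It is important that the constant in it does not depend on the phase $\phi$.

\begin{lem}\label{wave}
Let $U\subseteq\R^d$ be the image of an open box under a smooth diffeomorphism. Let $\rho,\alpha,\phi,\psi$ be smooth functions on $U$, with $\abs{\rho-1}\le\frac14$, $\abs{\alpha}\le\frac14$ and $\nabla\phi\ne0$, such that $\alpha$ and $\psi$ have compact support and $\int\psi=1$. Let $h$ be a smooth periodic function with mean zero and $\abs h\le1$, whose primitive $H$ of mean zero satisfies $\norm H_\infty\norm{h'}_\infty\le20$. Put
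\[c_t=\int\alpha\,h(\phi/t),\qquad\rho'=\rho+\alpha\,h(\phi/t)-c_t\psi.\]
Then $c_t\to0$ as $t\to0$. For small $t$ there is a diffeomorphism $\chi$, equal to the identity outside a compact subset of $U$, with $\chi^*\rho'=\rho$ and $\norm{D\chi-\Id}\le C\norm\alpha_\infty+O(t)$.
\end{lem}

\begin{proof}
Here the constants in $O(\cdot)$ may depend on all the data. Put $\xi=\nabla\phi/\abs{\nabla\phi}^2$. Then
\[\alpha\,h(\phi/t)=\dv\big(t\alpha H(\phi/t)\xi\big)-t\dv(\alpha\xi)H(\phi/t).\]
Apply the same identity twice more, each time to the last term. The remainder is $O(t^3)$, and its $C^1$ norm is $O(t^2)$. Hence $c_t=O(t^3)$. By Lemma \ref{div}, transported to $U$, the remainder minus $c_t\psi$ is the divergence of a compactly supported field of $C^1$ norm $O(t^2)$. Altogether $\rho'-\rho=\dv V$, where $V$ is supported in a fixed compact subset of $U$ and
\[\abs V\le t\abs\alpha\norm H_\infty\abs\xi+O(t^2),\qquad\norm{DV}\le\abs\alpha+O(t).\]
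For $0\le s\le1$ put $\rho_s=\rho+s(\rho'-\rho)$ and $v_s=-V/\rho_s$. On the support of $V$ we have $\abs{\nabla\rho_s}\le\abs\alpha\norm{h'}_\infty\abs{\nabla\phi}/t+O(1)$. Since $\abs\xi\abs{\nabla\phi}=1$, it follows that $\norm{Dv_s}\le C\norm\alpha_\infty+O(t)$. As $\partial_s\rho_s+\dv(\rho_sv_s)=0$, the time one map of $v_s$ is the required $\chi$.
\end{proof}

On the other hand, an oscillation along a segment forces additional stretch.

\begin{lem}\label{gain}
Let $\sigma=[0,\ell]\times\{0\}$, let $p\ge\frac12$ be a smooth function near $\sigma$, and let $T=[0,\ell]\times[-\ell',\ell']^{d-1}$. If $\ell'$ is small enough, and $t$ is small enough in terms of $\ell'$, then there is a $\vartheta>0$ with the following property. If $1\le\Lambda\le K$ and $f:T\to\R^d$ is a $\Lambda$-Lipschitz map with
\[\int_T\big|\det Df-p\cdot(1+\epsilon\sin(x_1/t))\big|\le\vartheta,\]
then $T$ contains a segment $\sigma'$ of length at least $\vartheta$ with $s_{\sigma'}(f)\ge s_\sigma(f)+\frac1{14}\epsilon\Lambda^{1-d}$.
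\end{lem}

\begin{proof}
Write a matrix $A$ with $\norm A\le L$ in block form, with corner entry $A_{11}$, the rest $v$ of its first row, the rest $v'$ of its first column, and the remaining $(d-1)\times(d-1)$ block $A'$. Both $\abs v^2$ and $\abs{v'}^2$ are at most $L^2-A_{11}^2\le2L(L-A_{11})$. We have $\det A=A_{11}\det A'-v\operatorname{adj}(A')v'$ and $\norm{\operatorname{adj}(A')}\le L^{d-2}$. Therefore
\begin{equation}\label{matrix}
\abs{\det A-L\det A'}\le3L^{d-1}(L-A_{11}).
\end{equation}

Suppose first that $\det Df=p\cdot(1+\epsilon\sin(x_1/t))$ exactly, and let $L\le\Lambda$ be the Lipschitz constant of $f$ on $T$. Rotate the target so that $f(\ell e_1)-f(0)$ is a nonnegative multiple of $e_1$. Then the mean of $\partial_1f_1$ on $T$ is at least $s_\sigma(f)-2K\sqrt d\,\ell'/\ell$.

Take $A=Df$. The integral of $\det A'$ over the cross section of $T$ at $x_1$ is a Lipschitz function of $x_1$, with a constant that depends only on $d$, $K$ and $\ell'$. For smooth $f$ this is Stokes' theorem for the closed form $df_2\wedge\cdots\wedge df_d$. Hence $\int_T\det A'\sin(x_1/t)=O(t)$, uniformly in $f$, and this estimate passes to Lipschitz maps by mollification. The mean of $\det A\,\sin(x_1/t)$ on $T$ is at least $\epsilon/4-O(t)$. Now multiply $\det A-L\det A'$ by $\sin(x_1/t)$, average over $T$, and use (\ref{matrix}). This gives
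\[\frac\epsilon4-O(t)\le3\Lambda^{d-1}\Big(L-s_\sigma(f)+\frac{2K\sqrt d\,\ell'}\ell\Big).\]
So for small $\ell'$ and $t$ we have $L\ge s_\sigma(f)+\frac1{13}\epsilon\Lambda^{1-d}$.

Fix such $\ell'$ and $t$. If no $\vartheta$ works, take counterexamples $f_n,\Lambda_n$ with $\vartheta=1/n$ and $f_n(0)=0$. Along a subsequence $\Lambda_n\to\Lambda$, and $f_n\to f$ uniformly. Jacobians are weakly continuous on bounded families of Lipschitz maps, so $f$ satisfies the exact equation. Its Lipschitz constant is at most $\Lambda$, and at most $s_\sigma(f)+\frac1{14}\epsilon\Lambda^{1-d}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Put $\nu=\epsilon K^{1-d}/100$. Choose $r>0$ so that, when a segment of length between $1$ and $2$ is cut by the cubes $Q_z$, the pieces shorter than $r$ have total length less than $\min\{\frac12,\nu/K\}$. Let $\mathcal S_1$ and the \emph{windows} $W_\sigma$ be given by Lemma \ref{windows} for these $r,\nu$.

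\medskip\noindent{\bf Step 1: the cells.}
A \emph{cell} is a set $P=w(W_\sigma)$, where $w$ has length at most $2M$ and is defined on $W_\sigma$. If $w(W_\sigma)$ meets $w'(W_{\sigma'})$, then Lemma \ref{windows}(b), applied to $w'^{-1}w$, shows that $\sigma=\sigma'$ and that $w=w'$ on $W_\sigma$. So distinct cells are disjoint, and each cell $P$ has a well defined \emph{chart} $w_P:W_\sigma\to P$, which is smooth and preserves $\mu$. The \emph{depth} $n(P)$ is the least length of a word that represents this chart. The windows are the cells of depth zero. By Lemma \ref{windows}(a), a cell that meets the domain of a move is contained in it.

\medskip\noindent{\bf Step 2: the obstruction.}
We construct smooth functions $u_0=1,u_1,\ldots,u_{2M}$ on $\Omega$, each equal to $1$ outside a compact subset of the union of the windows. For a cell $P$ of the cube of type $a$, we call $p_a\cdot(u_k\circ w_P^{-1})$ the \emph{$k$-th stage} on $P$. We will ensure that
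\begin{equation}\label{stages}
\begin{minipage}{0.82\textwidth}
on every cell, each of two consecutive stages is the pullback of the other by a diffeomorphism $\chi$ that is the identity outside a compact subset of the cell and satisfies $\norm{D\chi-\Id}\le C\epsilon$.
\end{minipage}
\end{equation}
Fix a smooth $1$-periodic function $h$ with mean zero, such that $h=1$ near $0$, $-\epsilon\le h\le1$, $\int_0^1\abs h\le\epsilon$ and $\abs{h'}\le20/\epsilon$. It is obtained from a bump function supported in an interval of length $\epsilon/2$, by subtracting the mean and normalizing. Both $h$ and $\sin$ are admissible profiles in Lemma \ref{wave}.

There are $M$ rounds. Round $m$ starts with a finite family $\mathcal S_m$ of segments and disjoint open boxes $U_\sigma\supseteq\sigma$, $\sigma\in\mathcal S_m$. For $m=1$ these boxes are the windows. The round changes the current function only inside these boxes. In $U_\sigma$ use positively oriented Euclidean coordinates in which $\sigma=[0,\ell]\times\{0\}$. Choose $\zeta,\psi\in C_c^\infty(U_\sigma)$ with $0\le\zeta\le1$ and $\int\psi\,d\mu=1$, such that $\zeta=1$ and $\psi=0$ near $\sigma$. Put
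\[u_{2m-1}=u_{2m-2}+\zeta\cdot(1-u_{2m-2})\,h(x_2/t)-c\psi.\]
Then $u_{2m-1}=1$ near $\sigma$. Choose a box $T_\sigma\subseteq U_\sigma$ as in Lemma \ref{gain}, for $p=p_a$, so thin that $u_{2m-1}=1$ and $\psi=0$ on a neighborhood of it. Let $0\le\zeta'\le1$ be a smooth function that equals $1$ on $T_\sigma$ and has compact support in this neighborhood. Put
\[u_{2m}=u_{2m-1}+\epsilon\zeta'\sin(x_1/t')-c'\psi.\]
The constants $c$ and $c'$ are chosen to keep the $\mu$-integral over $U_\sigma$ unchanged.

We choose $t$, before $T_\sigma$, and then $t'$, so small that $\abs{c\psi},\abs{c'\psi}\le\epsilon^2$. If $\abs{u_{2m-2}-1}\le A$ and $A\ge\epsilon$, then $u_{2m-1}$ and $u_{2m}$ are within $(1+\epsilon)A+2\epsilon^2$ of $1$. Since $M\epsilon\le1$, induction gives $\abs{u_k-1}\le7\epsilon$ for all $k$. In each of the finitely many cells, both changes have the form treated in Lemma \ref{wave}, with $\abs\alpha\le C\epsilon$ and with a phase that is a coordinate composed with $w_P^{-1}$. Here we use that $w_P$ preserves $\mu$. So (\ref{stages}) holds if $t$ and $t'$ are small enough. We also take $t'$ small enough for Lemma \ref{gain}, which provides a number $\vartheta_\sigma$.

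If $m<M$, choose for each $\sigma$ a family that $(\vartheta_\sigma,\nu)$-represents $T_\sigma$, and let $\mathcal S_{m+1}$ be the union of these families. Surround the new segments in $T_\sigma$ by disjoint open boxes contained in $T_\sigma$, of total volume at most $\vartheta_\sigma$. All later changes in $T_\sigma$ take place in these boxes. Therefore
\begin{equation}\label{robust}
\int_{T_\sigma}\big|p_au_{2M}-p_a\cdot(1+\epsilon\sin(x_1/t'))\big|\le\vartheta_\sigma
\end{equation}
for every $\sigma$ in every round.

\medskip\noindent{\bf Step 3: the density.}
Define $u:\Omega\to\R$ by
\[u=u_{2M-n(P)}\circ w_P^{-1}\quad\mbox{on each cell }P,\qquad u=1\quad\mbox{elsewhere}.\]
Put $\rho_a=p_a\cdot u(a,\cdot)$. Given $\omega$, we regard $u$ as a function on $\R^d$, and the cells as subsets of $\R^d$, by identifying the interior of $Q_z$ with the cube of type $a(z)$. We set
\[\omega^\sharp=\tilde\omega\,u.\]
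All the stages on a cell have the same integral. So $\omega^\sharp$ and $\tilde\omega$ have the same integral on every $Q_z$, and (a) follows from (\ref{dither}).

\medskip\noindent{\bf Step 4: proof of (c).}
By subdividing $\sigma$ we may assume that its length is between $1$ and $2$. By the choice of $r$, it has a piece of length at least $r$, in a single closed unit cube, with stretch at least $s_\sigma(f)-\nu$. So some $\sigma_1\in\mathcal S_1$ in this cube has stretch at least $s_\sigma(f)-2\nu$. On the windows $\det Df=p_au_{2M}$. By (\ref{robust}) and Lemma \ref{gain}, for any $\sigma_m\in\mathcal S_m$ in this cube there is a segment in $T_{\sigma_m}$, of length at least $\vartheta_{\sigma_m}$, on which the stretch is larger by $\frac1{14}\epsilon\Lambda^{1-d}$. If $m<M$ we replace it by a segment $\sigma_{m+1}\in\mathcal S_{m+1}$, and lose at most $\nu$. After $M$ rounds the total gain is at least
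\[\tfrac1{14}M\epsilon\Lambda^{1-d}-2M\nu\ge\tfrac1{20}\gamma\Lambda^{1-d}.\]

\medskip\noindent{\bf Step 5: correcting a symmetry.}
Let $F$ be as in (b), and let $\Phi_0$ be given by Lemma \ref{round}. Then $\Phi_0^*\omega^\sharp=\tilde\omega\cdot(u\circ\Phi_0)$. In each unit cube $\Phi_0$ is given, on a dense open set, by the moves (\ref{partial}). So on each cell $P$ it is given by a single move $g$.

If $n(P)<2M$, then $g(P)$ is a cell with chart $g\circ w_P$, and its depth differs from $n(P)$ by at most one. In the same way, the preimage under $\Phi_0$ of a cell of depth less than $2M$ is a cell, with the corresponding chart and with depth differing by at most one. The function $u$ equals $1$ outside the cells of depth less than $2M$. It follows that $\Phi_0^*\omega^\sharp=\omega^\sharp$ outside the cells, and that on each cell $\Phi_0^*\omega^\sharp$ and $\omega^\sharp$ are equal or consecutive stages.

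Let $\Theta$ be the identity outside the cells, and on each cell let it be the identity or the appropriate map from (\ref{stages}). Then $\Phi=\Phi_0\circ\Theta$ preserves $\omega^\sharp$. Since $\Theta$ is the identity on the boundary of every unit cube, it moves points by at most $C\epsilon$. Hence
\begin{equation}\label{Phi}
\abs{\Phi-F}+\norm{D\Phi-DF}\le C\epsilon.
\end{equation}

\medskip\noindent{\bf Step 6: the base point.}
Put $y=F(x)$ and $y'=\Phi(x)$, so that $\abs{y-y'}\le C\epsilon$. The matrix $DF(x)$ is scalar, is within $\frac12$ of $\Id$, and has determinant $\omega(x)/\omega(y)$. So it is within $C\epsilon$ of $\Id$, and by (\ref{Phi}) we have $\norm{D\Phi-\Id}\le C\epsilon$ on $B(x,10d)$.

Composing at most $2M$ of the maps (\ref{stages}) in each cell gives a diffeomorphism $\Xi$ with $\Xi^*\tilde\omega=\omega^\sharp$ and $\norm{D\Xi-\Id}\le C\gamma$. Put $k=\lfloor y_1\rfloor$ and
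\[\Psi_0(z)=\Big(k+\int_k^{z_1}\tilde\omega(s,z_2,\ldots,z_d)\,ds,\ z_2,\ldots,z_d\Big),\qquad\Psi=\Psi_0\circ\Xi.\]
Then $\det D\Psi=\omega^\sharp$, and $\norm{D\Psi-\Id}\le C\gamma$ on $B(y,10d)$. Let $s=(\omega^\sharp(x)/\omega^\sharp(y))^{1/d}$. The matrix
\[A=s\,D\Psi(y)\,D\Phi(x)^{-1}D\Psi(y')^{-1}\]
has determinant one and is within $C\gamma$ of $\Id$. By Lemma \ref{germ} there is a volume preserving $G$, supported in $B(\Psi(y),1)$, that sends $\Psi(y')$ to $\Psi(y)$ with derivative $A$. Define
\[F^\sharp=\Psi^{-1}\circ G\circ\Psi\circ\Phi.\]
This map preserves $\omega^\sharp$, sends $x$ to $y$, and has derivative $s\cdot\Id$ at $x$. It agrees with $\Phi$ outside $\Phi^{-1}(B(y,2))\subseteq B(x,10d)$, and on that set $\|DF^\sharp-\Id\|\le C\gamma$. Together with (\ref{Phi}), this gives the two estimates in (b).

Finally, up to integer translations, the restrictions of $\Phi_0$, $\Theta$ and $\Xi$ to closed unit cubes come from finite lists of $C^1$ maps. So do the restrictions of $\Psi_0$ to the unit cubes near $y$, while $G$ has bounded second derivatives. Hence $DF^\sharp$ has a modulus of continuity $\varpi$ that does not depend on $\omega$, $F$ or $x$.
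\end{proof}

\section{The Main Results}

The proof of Theorem \ref{main1} is a category argument. It uses Mycielski's theorem \cite[Theorem 19.1]{K95}: if an equivalence relation on a nonempty perfect Polish space is meager, then there is a Cantor set of pairwise inequivalent points.

\begin{proof}[Proof of Theorem \ref{main1}]
The space $\X$ is connected and has more than one point, so it is perfect. Let $\mathcal E_n$ be the set of pairs $(Y,Y')\in\X\times\X$ for which there are an $n$-biLipschitz bijection $f:Y\to Y'$ and a point $x\in Y$ with $\abs x,\abs{f(x)}\le n$. These sets are closed by Lemma \ref{limit}(a), and their union is the relation of biLipschitz equivalence.

If every $\mathcal E_n$ has empty interior, there are $2^{\aleph_0}$ classes by Mycielski's theorem. By Lemma \ref{limit}(b), no net of $\X$ is then homogeneous.

Otherwise $U\times U'\subseteq\mathcal E_n$ for some $n$ and some nonempty open sets $U,U'$. By minimality and compactness, finitely many translates of $U$ cover $\X$, and the same holds for $U'$. Hence $\mathcal E_{n'}=\X\times\X$ for some $n'$, and all the nets in $\X$ are equivalent. Given $x,y\in Y\in\X$, apply this to the pair $(Y-x,Y-y)$. We get an $n'$-biLipschitz bijection of $Y$ that sends $x$ to a point within a uniformly bounded distance of $y$. Composing it with the transposition of that point and $y$ shows that $Y$ is homogeneous.
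\end{proof}

For Theorem \ref{main2} we must pass from densities to nets. Given a density $\rho$, cut every column $\R\times(z'+[0,1)^{d-1})$, $z'\in\Z^{d-1}$, into consecutive half open boxes on which $\rho$ has integral $2$. Their lengths are between $1$ and $4$, so we can choose a point of $\Z^d$ in each of them. We call the resulting set a \emph{net of $\rho$}. It is $5d$-dense in $\R^d$, and every cube $B$ of side at most $s$, where $s\ge1$, satisfies
\begin{equation}\label{count}
\Big|2\#(Y\cap B)-\int_B\rho\Big|\le Cs^{d-1}.
\end{equation}
In this section cubes have edges parallel to the axes. We need two lemmas, one for each part of the theorem.

\begin{lem}\label{Hall}
Let $Y$ be a net of $\rho$ and let $x,y\in Y$. Let $F$ be a diffeomorphism that preserves $\rho$, with $\norm{DF-\Id}\le\frac12$ and $F(x)=y$. Then there is a bijection $f:Y\to Y$ with $f(x)=y$ and $\abs{f-F}\le C$.
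\end{lem}

\begin{proof}
Let $B_z$ be the box of the point $z\in Y$. In a bipartite graph on two copies of $Y$, join $z$ to $z'$ if $F(B_z)$ meets $B_{z'}$. This graph is locally finite. All the sets $F(B_z)$ and $B_{z'}$ have the same $\rho$-measure, so Hall's condition holds on both sides, and there is a perfect matching. It gives a bijection within $C$ of $F$, and one transposition makes it send $x$ to $y$.
\end{proof}

We say that $Y\subseteq\Z^d$ is \emph{$(R,\theta)$-close} to a density $\rho$ if it is $5d$-dense and
\[\Big|2R^{-d}\#(Y\cap RB)-\int_B\rho\Big|\le\theta\]
for every cube $B$ of side at most $1$. For a Lipschitz map $f$ on $Y$ put
\[\lambda_f(r)=\sup\left\{\frac{\abs{f(z)-f(z')}}{\abs{z-z'}}:z,z'\in Y,\ \abs{z-z'}\ge r\right\}.\]
This is a bounded nonincreasing function of $r$.

\begin{lem}\label{discrete}
Given the data of Proposition \ref{level}, there is a $\theta\in(0,1)$ with the following property. Let $R\ge1/\theta$, let $Y$ be $(R,\theta)$-close to a tiled density, and let $Y'$ be $(R,\theta)$-close to the constant $1$. If $f:Y\to Y'$ is a $\Lambda$-biLipschitz bijection with $1\le\Lambda\le K$, then
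\[\lambda_f(\theta R)\ge\lambda_f(R)+\tfrac1{40}\gamma\Lambda^{1-d}.\]
\end{lem}

\begin{proof}
Suppose that there are counterexamples $f_n$ with $\theta_n\to0$. We may assume that $\Lambda_n\to\Lambda$ and $\lambda_{f_n}(R_n)\to\lambda$. Rescale both nets by $1/R_n$, so that they become dense in the limit. Choose a pair of points at distance at least $1$ with stretch $\lambda-o(1)$. Cut the segment between them into pieces of length between $1$ and $2$, and move the division points to nearby points of the net. We obtain a pair at distance between $1-o(1)$ and $2+o(1)$ with stretch at least $\lambda-o(1)$. Translate the source by an integer vector, and the target by any vector, so that this pair and its image stay bounded.

Along a subsequence, the tiled densities converge to a tiled density $\rho$, and the maps converge locally uniformly to a $\Lambda$-biLipschitz homeomorphism $f$ of $\R^d$. The counting measures of the two nets, multiplied by $2R_n^{-d}$, converge weakly to $\rho\,dx$ and to $dx$. Hence $f$ sends the first of these measures to the second, and $\abs{\det Df}=\rho$ almost everywhere. The Jacobian of a biLipschitz homeomorphism has constant sign, so after a reflection $\det Df=\rho$. Some segment of length at least $1$ has stretch at least $\lambda$, while every segment has stretch at most $\lambda+\frac1{40}\gamma\Lambda^{1-d}$. This contradicts Proposition \ref{level}(c).
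\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We choose the levels from fine to coarse, and then apply them from coarse to fine.

\medskip\noindent{\bf The parameters.}
Fix $0<\gamma_1\le\min\{\gamma_0,1/(4C_1)\}$ and put $\gamma_j=\gamma_1/j$ and $R_0=1$. Suppose that the levels $i<j$ have been chosen. Choose $M_j$ so large that $\epsilon_j=\gamma_j/M_j$ satisfies
\begin{equation}\label{eps}
\epsilon_j\le2^{-j}\gamma_j,\qquad\epsilon_j\le\epsilon_i,\qquad C_1\epsilon_j\le\min\{\eta_i,\theta_i/2\}\qquad(i<j).
\end{equation}
Apply Proposition \ref{level} and Lemma \ref{discrete} with $\gamma=\gamma_j$, $M=M_j$ and $K=j$. They give $\eta_j$, $\varpi_j$, $\theta_j$, and a rule that we call level $j$. Then choose $R_j\ge2R_{j-1}$ so large that
\begin{equation}\label{scale}
C_2\frac{R_{j-1}}{R_j}\le\frac{\theta_j}2,\qquad\varpi_j\Big(\frac{20dR_{j-1}}{R_j}\Big)\le\eta_i\qquad(i<j),
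\end{equation}
where $C_2=C_2(d)\ge1$ is the constant in (\ref{close}) below.

\medskip\noindent{\bf The nets.}
Fix $A\subseteq\N$ and $k\in\N$. Put $\rho^j=1$ for $j>k$, and define $\rho^k,\ldots,\rho^1$ in turn. If $j\notin A$, put $\rho^j=\rho^{j+1}$. If $j\in A$, apply level $j$ at the scale $R_j$, that is, put
\[\rho^j(R_j\,\cdot)=\big(\rho^{j+1}(R_j\,\cdot)\big)^\sharp.\]
By induction $|\rho^j-1|\le C_1\epsilon_j$, so by (\ref{eps}) every application is legitimate. Let $Y^{A,k}$ be a net of $\rho^1$, and let $Y^A$ be a limit point of $Y^{A,k}$ in $\{0,1\}^{\Z^d}$ as $k\to\infty$.

Let $B$ be a cube of side at most $R_j$ and let $i<j$. Approximate $B$ by a union of grid cubes of side $R_i$. By Proposition \ref{level}(a), $|\int_B(\rho^i-\rho^{i+1})|\le CR_iR_j^{d-1}$. Summing over $i$ and using (\ref{count}) gives
\begin{equation}\label{close}
\Big|2\#(Y^{A,k}\cap B)-\int_B\rho^j\Big|\le C_2R_{j-1}R_j^{d-1}.
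\end{equation}
The densities tiled by three given functions form a compact set. So (\ref{eps}), (\ref{scale}) and (\ref{close}) imply, in the limit, that $Y^A$ is $(R_j,\theta_j)$-close to a tiled density of level $j$ when $j\in A$, and is $(R_j,\theta_j)$-close to $1$ when $j\notin A$.

\medskip\noindent{\bf The nets are inequivalent.}
Suppose that $f:Y^A\to Y^{A'}$ is a $\Lambda$-biLipschitz bijection. By (\ref{scale}) we have $1\le R_{j-1}\le\theta_jR_j$. So for every $j\in A\minus A'$ with $j\ge\Lambda$, Lemma \ref{discrete} gives
\[\lambda_f(R_{j-1})\ge\lambda_f(R_j)+\tfrac1{40}\gamma_j\Lambda^{1-d}.\]
Since $\lambda_f$ is monotone and bounded, $\sum_{j\in A\minus A'}1/j<\infty$. The lattice $2\Z\times\Z^{d-1}$ is a net of the density $1$, so it can serve as $Y^\emptyset$.

Take a family of $2^{\aleph_0}$ infinite sets $S\subseteq\N$, any two of which have finite intersection, and for each $S$ put $A_S=\N\cap\bigcup_{n\in S}[2^n,2^{n+1})$. The sum of $1/j$ over each of these dyadic blocks is at least $\frac12$. Hence the nets $Y^{A_S}$ are not biLipschitz to each other or to $\Z^d$.

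\medskip\noindent{\bf The nets are homogeneous.}
Let $x,y\in Y^{A,k}$, and put
\[\kappa_j=C_1\gamma_j+C_1\sum_{i\ge j}\epsilon_i\le2C_1\gamma_j\le\tfrac12.\]
We construct diffeomorphisms $F^j$ such that $F^j$ preserves $\rho^j$, sends $x$ to $y$, has a scalar derivative at $x$, and satisfies $\|DF^j-\Id\|\le\kappa_j$. For $j>k$ let $F^j$ be the translation by $y-x$. For $j=k,\ldots,1$ put $F^j=F^{j+1}$ if $j\notin A$. If $j\in A$, obtain $F^j$ from $F^{j+1}$ by Proposition \ref{level}(b) at the scale $R_j$.

This is possible because $F^{j+1}$ is either a translation or was produced by a level $j'>j$. In the second case its derivative varies on a ball of radius $10dR_j$ by at most $\varpi_{j'}(20dR_j/R_{j'})$, which is at most $\eta_j$ by (\ref{scale}). The bound on the derivative persists because $\max\{\kappa_{j+1}+C_1\epsilon_j,\,C_1\gamma_j\}\le\kappa_j$. We also have $|F^j-F^{j+1}|\le R_j$.

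Apply Lemma \ref{Hall} to $F^1$. It gives a bijection $f$ of $Y^{A,k}$ with $f(x)=y$ and $|f-F^j|\le CR_{j-1}$ for every $j\ge1$. So $f$ satisfies (\ref{almost}) with
\[\Delta(r)=\inf_{j\ge1}\big(2C_1\gamma_jr+2CR_{j-1}\big).\]
This function does not depend on $A$, $k$, $x$ or $y$. It is nondecreasing, and $\Delta(r)/r\to0$ because $\gamma_j\to0$.

A bijection between subsets of $\Z^d$ that satisfies (\ref{almost}) is biLipschitz, with a constant that depends only on $\Delta$. Indeed, choose $r_0$ so that $\Delta(r)\le r/2$ for $r\ge r_0$. Distances of at least $r_0$ change by a factor of at most $2$, and distances in $[1,r_0]$ become distances in $[1,r_0+\Delta(r_0)]$. By Lemma \ref{limit}(a), property (b) of the theorem therefore passes to limits in $\{0,1\}^{\Z^d}$. So it holds for $Y^A$, and for every net in the orbit closure of $Y^A$.

Finally, choose a repetitive net in the orbit closure of each $Y^{A_S}$. It satisfies (b), and it is biLipschitz to $Y^{A_S}$ by Lemma \ref{limit}(b). These nets form the required family.
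\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Take the hull of one of the nets of Theorem \ref{main2}. It is minimal because the net is repetitive. By Lemma \ref{limit}(b) all its members are biLipschitz to that net, and so none of them is biLipschitz to $\Z^d$.
\end{proof}

\end{document}
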